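\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\col}{\mathrm{col}}

\title{The gap between collinear sets and dual cycles\\ in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c and Morin conjectured that a planar triangulation whose dual has a
cycle of length $\ell$ has a crossing-free straight-line drawing with
$\Omega(\ell)$ vertices on a line. They proved the bound
$\Omega(\ell/\Delta^4)$, where $\Delta$ is the maximum degree. We disprove the
conjecture and determine the correct bound, which is
$\Omega(\ell/\min\{\log\ell,\ \Delta/\log\Delta\})$. Neither term of the
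minimum can be improved, even if the dual is Hamiltonian.
\end{abstract}

\section{Introduction}

Ravsky and Verbitsky \cite{RV} observed that a triangulation can have many
collinear vertices only if its dual has a long cycle. (A vertex set of a planar
graph is \emph{collinear} if it lies on a line in some crossing-free
straight-line drawing.) More precisely, $\col(G)\le\ell(G)$, where $\col(G)$ is
the largest size of a collinear set and $\ell(G)$ is the length of a longest
cycle of the dual $G^*$. A collinear set can be drawn on any prescribed point
set of the same size \cite{DFGMR}, and so these sets are a basic tool for
untangling, universal point subsets and simultaneous drawings; see the survey
\cite{DMsurvey}. In 2016, Da Lozzo et al.\ \cite{DDFMR} asked whether the
inequality can be reversed up to a constant factor. Dujmovi\'c and Morin
conjectured that it can.

\begin{conjecture}\label{conj}\cite{DM}
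Every triangulation $G$ has a collinear set of size $\Omega(\ell(G))$.
\end{conjecture}

(They phrase the conjecture in terms of the faces ``caressed'' by a dual cycle,
and state the above as its consequence.) The best published bound that we know
of is their theorem that $\col(G)=\Omega(\ell/\Delta^4)$, where $\ell=\ell(G)$
and $\Delta$ is the maximum degree. We show that Conjecture~\ref{conj} is
false, and that the worst case of the ratio $\ell(G)/\col(G)$ is
\[
\Theta\bigl(\min\{\log\ell,\ \Delta/\log\Delta\}\bigr).
\]
In particular, every triangulation has a collinear set of size
$\Omega(\ell/\log\ell)$, whatever its degrees, and some $n$-vertex
triangulations with Hamiltonian duals have $\col(G)=O(n/\log n)$.

One step of our proof resembles an idea from Biedl's work on spanning trees and co-trees
of small degree \cite{Biedl}. She controls both trees at once by showing that
any cycle on one side can be broken at an edge whose dual is usable on the
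other side. We use a similar cycle-breaking step
for the two sides of a dual cycle. Moving a piece across the dual
cycle closes a cycle on one side and disconnects the other side. If that cycle
is broken at a suitable piece, planar duality reconnects the other side. From
Dujmovi\'c and Morin \cite{DM} we take the plan of describing the two sides by
trees, collecting collinear vertices at the leaves, and rerouting when there
are few leaves.

Section~\ref{se:background} collects the definitions. In
Section~\ref{se:cover} the exchange is used to show that pairs of vertices with
many common neighbours are the only obstruction to Conjecture~\ref{conj}. This
already lowers $\Delta^4$ to $\Delta$. Section~\ref{se:conj} gives the
counterexample and then the matching bounds.

\section{Background}
\label{se:background}

Throughout, $G=(V,E)$ is a \emph{triangulation}, that is, a simple maximal
planar graph with at least four vertices, embedded in the sphere. A vertex set
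is \emph{connected} if it is non-empty and induces a connected graph. Two
vertex sets are \emph{apart} if they are disjoint and no edge joins them.
Logarithms are binary, and all implied constants are absolute. We use the
four-colour theorem freely. We also use that a tree with $s\ge2$ leaves has at
most $s$ nodes of degree three or more, and at most $4s$ edges with an end
whose degree is not two.

\subsection{Splits}

A \emph{split} is a pair $(A,B)$ of disjoint connected sets, its \emph{parts}.
It \emph{separates} two vertices if one is in $A$ and the other is in $B$. It
is \emph{full} if $A\cup B=V$. Every split extends to a full one. By planar
duality, full splits correspond to cycles of $G^*$, and the length of the cycle
is the number of edges between $A$ and $B$. The ends of these edges are the
\emph{boundary vertices}. The edges form a bipartite planar graph, so a dual
cycle of length $\ell$ gives at least $\ell/2$ boundary vertices.

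The following two facts hold because a path can be rerouted around the deleted
vertices.

\begin{observation}\label{obs}
(1) Let $S$ be connected and let $X\subseteq S$ be independent. If the
neighbours in $S$ of each $x\in X$ form a connected set, then $S-X$ is
connected.

(2) If a cycle meets each part of a split in a connected set, then deleting
from both parts all vertices strictly on one side of the cycle leaves a split.
\end{observation}

Note that (2) applies to every 4-cycle in which two opposite vertices are
separated.

Suppose that $Y$ and $V-Y$ are both connected. List the edges leaving $Y$ in
the order of their dual cycle. Their ends outside $Y$ form a cyclic sequence,
the \emph{rim} of $Y$, in which consecutive entries are equal or adjacent. The
rim of a single vertex is its cycle of neighbours. Given a full split $(A,B)$,
an \emph{$A$-run} of $Y$ is a maximal interval of the rim with all entries in
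$A$. We define \emph{$B$-runs} likewise.

\begin{lemma}\label{lem:rim}
Let $Y$ and $V-Y$ be connected.

(a) Two disjoint connected sets $P,Q\subseteq V-Y$ do not occur on the rim of
$Y$ in the order $P,Q,P,Q$.

(b) If $(A,B)$ is a full split, $Y\subseteq B$, and $Y$ has a neighbour in $A$,
then every component of $B-Y$ contains exactly one $B$-run of $Y$.
\end{lemma}
\begin{proof}
The dual cycle bounds a disc that contains $G-Y$, and a disc has no two
disjoint arcs with alternating ends on its boundary. This gives (a). In (b),
every component is adjacent to $Y$ and so contains a run. A component with two
runs would alternate with $A$.
\end{proof}

\subsection{Two-sided sets}

\begin{definition}
An independent set $X$ is \emph{two-sided} if there is a split that avoids $X$
and for which every vertex of $X$ has a neighbour in each part. Let $t(W)$ be
the largest size of a two-sided subset of $W$, and let $t=t(V)$.
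\end{definition}

A single vertex is two-sided, so $t(W)\ge1$ for $W\neq\emptyset$. The graph
$G-X$ is connected by Observation~\ref{obs}(1), so the split can always be
chosen to cover $V-X$. The next lemma is essentially Lemma~1 of \cite{DM}.

\begin{lemma}\label{lem:col}
$\col(G)\ge t$.
\end{lemma}
\begin{proof}
Da Lozzo et al.\ \cite{DDFMR} (see also \cite[Theorem~2]{DM}) proved that a
vertex set is collinear if it lies on a simple closed curve that meets the
interior of a face and meets every edge, ends included, in at most one point.
Let $X$ be two-sided, with a split $(A,B)$ that covers $V-X$. Draw the dual
cycle of $(A\cup X,B)$. By Lemma~\ref{lem:rim}(a), the edges that it crosses at
a vertex $x\in X$ form one proper interval around $x$. Lead the curve through
$x$ instead of across these edges. Since $X$ is independent, this can be done
for all $x\in X$, and it gives the required curve.
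\end{proof}

\section{Common neighbours via trees and co-trees}
\label{se:cover}

This section proves the following theorem. It will be applied to many different
sets $W$, so it is important that the bound depends only on $t(W)$.

\begin{theorem}\label{thm:cover}
Let $W$ be a set of boundary vertices of a full split. There is a set $U$ of
$O(t(W))$ vertices such that every vertex of $W-U$ has at least two neighbours
in $U$.
\end{theorem}

\subsection{Two trees and an exchange}

\begin{lemma}\label{lem:tree}
Let $(A,B)$ be a full split and let $Y_1,\dots,Y_s\subseteq B$ be connected and
pairwise apart. In $G[B]$, contract each $Y_i$ and each component of
$B-\bigcup_iY_i$ to a node. The resulting simple graph is a tree.
\end{lemma}
\begin{proof}
The graph is connected and bipartite. Suppose that it has a cycle, with an edge
$PQ$. This lifts to a cycle $C$ of $G[B]$ with exactly one edge between $P$ and
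$Q$. One side of $C$ contains no vertex of $A$, so $C$ is a sum modulo 2 of
triangles of $G[B]$. Each of these triangles meets at most two nodes, because
the contracted graph is bipartite. So each has an even number of edges between
$P$ and $Q$, a contradiction.
\end{proof}

A \emph{switch} of a full split is a connected subset of one part that has a
connected complement, exactly two $A$-runs and exactly two $B$-runs. By
Lemma~\ref{lem:rim}(b), removing a switch breaks its part into two components.
Switches in the two parts can be traded like the edges of a tree and its
co-tree.

\begin{lemma}\label{lem:exchange}
Let $P\subseteq A$ and $Q\subseteq B$ be switches that are apart. Then $Q$ has
neighbours in both components of $A-P$ if and only if $P$ has neighbours in
both components of $B-Q$. In this case we say that $P$ and $Q$ \emph{cross},
and $((A-P)\cup Q,\ (B-Q)\cup P)$ is a full split.
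\end{lemma}
\begin{proof}
Under the first condition, $(A-P)\cup Q$ is connected and contains both
$A$-runs of $P$. The two $B$-runs of $P$ lie in $B-Q$, and by
Lemma~\ref{lem:rim}(a) they lie in different components of it. Hence
$(B-Q)\cup P$ is connected as well. The converse is symmetric.
\end{proof}

\subsection{Systems}

In this subsection $W$ is a non-empty independent set and $k=t(W)$.

\begin{definition}
A \emph{system} consists of a full split $(A,B)$ and pairs $(w_i,Y_i)$,
$i\in I$, such that
\begin{itemize}
\item $w_i\in W\cap A$ is a switch and $Y_i\subseteq B$ is connected,
\item one $B$-run of $w_i$ is contained in $Y_i$, and the other one, called
$R_i$, is disjoint from $Y_i$,
\item the sets $Y_i\cup\{w_i\}$ are pairwise apart.
\end{itemize}
\end{definition}

Let $T_A$ be the tree that Lemma~\ref{lem:tree} gives for $A$ and the vertices
$w_i$, and let $T_B$ be the tree for $B$ and the sets $Y_i$. Each $R_i$ lies in
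one component of $B-\bigcup_jY_j$. Such a component is \emph{pendant} if it is
a leaf of $T_B$.

\begin{lemma}\label{lem:leaves}
In a system with $|I|\ge2$,
\begin{itemize}
\item[(a)] $T_A$ has at most $k$ leaves,
\item[(b)] at most $k$ indices $i$ have $R_i$ in a pendant component,
\item[(c)] at most $2k$ sets $Y_i$ are adjacent to only one non-pendant
component.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each $w_i$ has two neighbours in $T_A$, and at most one of them is a leaf.
So the set $X$ of those $w_i$ that are adjacent to a leaf has as many elements
as there are leaves. Deleting the leaves and $X$ from $A$ gives a split which
shows that $X$ is two-sided.

(b) Let $X$ be the set of the corresponding $w_i$. Let $B'$ be $B$ without the
pendant components. It is connected and contains every $Y_i$. Let $S$ be the
union of $A$ and the runs $R_i$ with $w_i\in X$. The neighbours of $w_i\in X$
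in $S$ form three consecutive runs, so $S-X$ is connected by
Observation~\ref{obs}(1). The split $(S-X,B')$ shows that $X$ is two-sided.

(c) Let $X$ be the set of those $w_i$ whose index is counted in (c) but not in
(b). Once the pendant components are gone, the corresponding $Y_i$ are leaves.
Deleting them from $B'$ therefore leaves a connected set $B''$, which contains
$R_i$ for all $w_i\in X$. Let $S$ be the union of $A$ and these $Y_i$. As
before, $(S-X,B'')$ shows that $|X|\le k$.
\end{proof}

\begin{lemma}\label{lem:system}
Every system has $|I|\le21k$.
\end{lemma}
\begin{proof}
We discard at most $7k$ indices in two steps and then show that at most $14k$
remain. If at some point fewer than two remain, we are done.

\medskip\noindent\emph{Step 1: Making every $Y_i$ a switch.}
Delete the pendant components from $T_B$. By Lemma~\ref{lem:leaves}(c) the
remaining tree has at most $2k$ leaves, so all but $4k$ of the sets $Y_i$ have
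degree two in it. Discard the other indices, and those of
Lemma~\ref{lem:leaves}(b). Add to each remaining $Y_i$ its adjacent pendant
components. No remaining $w_j$ has a neighbour in a pendant component, so we
still have a system. Now $B-Y_i$ has exactly two components. Each contains one
of the original sets $Y_j$ and hence is adjacent to $A$. Thus $V-Y_i$ is
connected, and $Y_i$ is a switch by Lemma~\ref{lem:rim}(b).

\medskip\noindent\emph{Step 2: Exchanges.}
As long as $Y_i$ and $w_j$ cross for some $i\ne j$, exchange them by
Lemma~\ref{lem:exchange} and discard $i$ and $j$. The runs of the remaining
sets are unchanged, so they still form a system of switches. After the
exchange, $w_i$ lies in $A$ and has just one $A$-run and one $B$-run, and later
exchanges preserve this. By Observation~\ref{obs}(1) these vertices $w_i$ form
a two-sided set. So there are at most $k$ exchanges, and at most $2k$ indices
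are discarded.

\medskip\noindent\emph{Step 3: No crossings.}
Form $T_A$ and $T_B$ for the remaining system. The nodes $w_i$ and $Y_i$ have
degree two. Suppress them, so that both trees have edge set $I$. By
Lemma~\ref{lem:leaves} the trees have at most $k$ and $2k$ leaves,
respectively. They have the following properties.
\begin{itemize}
\item[(P1)] Both $Y_i$ and $R_i$ are adjacent to both ends of $i$ in $T_A$.
This is seen on the rim of $w_i$.
\item[(P2)] $Y_i$ is adjacent to no other node of $T_A$. Otherwise it would
cross a vertex $w_j$ that lies between that node and $w_i$.
\item[(P3)] $R_i$ lies in an end of $i$ in $T_B$. Otherwise $w_i$ would cross a
set $Y_j$ that lies between $R_i$ and $Y_i$.
\end{itemize}

Let $K$ be a node of degree two in $T_A$, with edges $i$ and $j$. We claim that
$i$ and $j$ share an end in $T_B$ as well. Both components of $A-K$ are
adjacent to $B$, so $V-K$ is connected. The rim of $K$ contains $w_i$ and $w_j$
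and no other vertex of $A$. It therefore contains a walk in $B$ from
$Y_i\cup R_i$ to $Y_j\cup R_j$. By (P2) this walk avoids $Y_h$ for all
$h\neq i,j$. By (P3), then, no such $Y_h$ lies between $Y_i$ and $Y_j$ in
$T_B$. This proves the claim.

Call $i$ and $j$ \emph{twins} if they share an end of degree two in each of the
two trees. For all but $4k+8k$ indices, all four ends have degree two, and by
the claim each such index has a twin. No index has more than two twins. Hence a
maximal collection of $\mu$ disjoint pairs of twins satisfies
$|I|\le12k+4\mu$. It remains to show that $2\mu\le k$.

Let $\{i,j\}$ be a pair of the collection. Its edges form a path $K_i,K,K_j$ in
$T_A$ and a path $L_i,L,L_j$ in $T_B$. Move $K$ to $B$, move $L$ to $A$, and
remove $w_i$ and $w_j$ from $A$. For $h\in\{i,j\}$, (P3) leaves two cases, and
in both we use (P1).
\begin{itemize}
\item If $R_h\subseteq L$, then $K_h$ is adjacent to $L$. Keep $Y_h$ in $B$,
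where it joins $L_h$ to $K$.
\item If $R_h\subseteq L_h$, then $L_h$ is adjacent to $K$. Move $Y_h$ to $A$,
where it joins $K_h$ to $L$.
\end{itemize}
So $K_i$ and $K_j$ are still joined in $A$, and $L_i$ and $L_j$ are still
joined in $B$. The nodes $K$ and $L$ lie on the paths of no other pair, so we
can treat all pairs at once and obtain a split. Each removed $w_h$ has
neighbours in $K_h$ and in $K$, which now lie in different parts. Thus
$2\mu\le k$.
\end{proof}

\subsection{Meeting all runs}

The last ingredient is a packing and covering statement, of the kind known for
domination in planar graphs \cite{BM}.

\begin{lemma}\label{lem:pierce}
Let $\mathcal R$ be a finite family of non-empty sets whose incidence graph is
planar. For some $\nu$, there are $\nu$ pairwise disjoint members of
$\mathcal R$, and there are at most $13\nu$ elements that together meet all
members.
\end{lemma}
\begin{proof}
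The \emph{trace} of an element is the family of members that contain it. Keep
one element for each inclusion-maximal trace, and let $r=|\mathcal R|$. At most
$r$ kept elements lie in exactly one member. Those that lie in exactly two
members are the edges of a simple planar graph on $\mathcal R$, so they have at
most $6r$ incidences. If the other $q$ kept elements have $e$ incidences, then
$3q\le e\le2(r+q)$, so $e\le6r$. Hence some member $R$ contains at most 13 kept
elements. By maximality of the traces, these meet every member that meets $R$.
Select $R$, remove all members that meet it, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $(A,B)$ be the split. By dividing $W$ into eight classes we may assume that
$W$ is independent and contained in $A$. We may also assume $|W|\ge2$. Put
$k=t(W)$, and form the tree of Lemma~\ref{lem:tree} for $A$ and the vertices of
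$W$. A component of $A-W$ that is a leaf contains an $A$-run of a vertex of
$W$, so it is adjacent to $B$. Move all such components to $B$. The split
remains full, and now all leaves of the tree are in $W$. Deleting them from $A$
shows that they form a two-sided set. So there are at most $k$ leaves, and all
but $2k$ vertices of $W$ have degree two in the tree. By
Lemma~\ref{lem:rim}(b) these are switches. Put the other vertices of $W$ into
$U$.

Let $\mathcal R$ consist of the two $B$-runs of each of these switches. Its
incidence graph is planar, since each switch can be divided into two vertices,
one for each run. Apply Lemma~\ref{lem:pierce} and add its at most $13\nu$
vertices to $U$. The two runs of a vertex are disjoint, so every vertex of
$W-U$ has two neighbours in $U$.

Among the $\nu$ disjoint runs, choose at least $\nu/2$ runs $Y_i$ that belong
to distinct vertices $w_i$. The sets $Y_i\cup\{w_i\}$ are connected and
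disjoint. Contracting them and four-colouring shows that at least $\nu/8$ of
them are pairwise apart. These form a system, so $\nu\le168k$ by
Lemma~\ref{lem:system}.
\end{proof}

\begin{corollary}
$\col(G)=\Omega(\ell(G)/\Delta)$.
\end{corollary}
\begin{proof}
Let $W$ be the set of all boundary vertices for a longest dual cycle. Then
$\ell(G)/2\le|W|\le(\Delta+1)|U|=O(\Delta t)$.
\end{proof}

\section{On the conjecture of Dujmovi\'c and Morin}
\label{se:conj}

Three common neighbours of $x$ and $y$ can lie on a line only if the line
passes between $x$ and $y$. We first build a triangulation in which passing
between such a pair always has a high price. The rest of the section shows that
no triangulation is worse.

\subsection{A counterexample}

\begin{theorem}\label{thm:example}
For every $d=2^p$ with $p\ge1$ there is a triangulation with $n=2^{\Theta(d)}$
vertices, maximum degree $O(d\log d)$ and a Hamiltonian dual, in which every
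collinear set has size $O(n/d)$.
\end{theorem}

As in \cite{GW,RV}, we repeatedly insert triangulations into faces, but here
the dual must stay Hamiltonian. Call a full split \emph{perfect} if every face
meets both parts. These splits correspond to the Hamiltonian cycles of the
dual. A \emph{patch} is a triangle or a triangulation with a chosen outer face;
its other vertices are \emph{inner}. We \emph{insert} a patch into a face by
identifying the two triangles. Perfect splits of the two graphs that agree on
the triangle combine into a perfect split. Conversely, a perfect split of the
result meets the triangle in both parts, so by Observation~\ref{obs}(2) it
restricts to perfect splits of the two graphs.

\paragraph{The frame.}
Tutte's fragment \cite{Tutte}, closed up by one more vertex, is a Hamiltonian
3-connected cubic planar graph with an edge that lies on every Hamiltonian
cycle. Its dual $G_T$ has a perfect split, and an edge $f$ whose ends are
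separated by every perfect split. Take $K_4$ on the vertices $x,y,a,a'$. Insert
copies of $G_T$ into the faces $xaa'$ and $yaa'$, with $f$ on $xa$ and on $ya$.
Choose the direction of $f$ so that the split $(\{x,y\},\{a,a'\})$ extends to a
perfect split. The result, with outer face $xya'$, is the \emph{frame}. Every
perfect split of the frame separates both $x$ and $y$ from $a$, so \emph{none
separates $x$ from $y$}. Let $m$ be the number of faces of the frame other than
$xya$ and $xya'$.

\paragraph{Ladders.}
For an ordered rooted tree $T$ we define a patch $E(T)$ with outer face $xyz_0$
and \emph{base} $xy$. Add a path $z_0z_1\dots z_q$ and join each new vertex to
$x$ and $y$. The vertices $z_1,\dots,z_q$ form the \emph{ladder} of the root.
If $T$ is a single node, take $q=d$. If the root has $k$ children, take
$q=k+1$, and insert the patch of the $j$th subtree into the face $xz_jz_{j+1}$
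with base $z_jz_{j+1}$. By induction, $E(T)$ has a perfect split with $x,y$ in
one part and all $z_j$ in the other.

Put $b=pd$ and $M=b^{2p}$. We define trees $T_i$ with $2^iM$ leaves.
\begin{itemize}
\item For $0\le i\le2p$, all leaves of $T_i$ have depth $2p$. The nodes on $i$
of the non-leaf levels have $2b$ children, and those on the other $2p-i$ levels
have $b$ children.
\item For $i>2p$, the subtrees at the root come in $p+1$ consecutive groups of
$d$. Group $s\le p$ consists of copies of $T_{i-p-s}$. The last group consists
of further copies of $T_{i-2p}$.
\end{itemize}
Every non-leaf node has between $2$ and $2b$ children. So a subtree with $N$
leaves has at most $2N$ nodes, and its patch has between $dN$ and $(d+3)N$
inner vertices. The vertex $z_0$ of a patch has only one inner neighbour, the
ends of the base have $O(b)$, and a ladder vertex lies in the bases of at most
two children. Hence $E(T_i)$ has maximum degree $O(b)$.

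\paragraph{The triangulation.}
Let $H_0$ be a triangle. To obtain $H_j$, start with the frame and insert
$E(T_{\lceil j\log m\rceil})$ into $xya$ with base $xy$. Into each of the other
$m$ inner faces insert an octahedron, and into its central face insert a copy
of $H_{j-1}$. The octahedron has a perfect split, because the cube is
Hamiltonian. We rotate each octahedron and each copy so that the perfect splits
agree. Then $H_j$ has a perfect split.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We use $H_d$. The octahedra make the frames vertex-disjoint, so the maximum
degree is $O(b)=O(d\log d)$. Each of the $d$ levels contributes $\Theta(dMm^d)$
vertices, so $n=\Theta(d^2Mm^d)=2^{\Theta(d)}$.

Fix a crossing-free straight-line drawing, with any outer face, and a non-empty
set $S$ of vertices on a line. Let $A\ne\emptyset$ be the set of vertices in an
open half-plane bounded by the line, and let $B=V-A$. A non-constant linear
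function is maximal only at vertices of the outer triangle of the drawing, and
every vertex at which it is not maximal has a neighbour with a larger value.
Hence $(A,B)$ is a full split, and $S$ consists of boundary vertices.

A ladder whose base $xy$ is not separated has at most two vertices in $S$.
Indeed, if it had three, then neither $x$ nor $y$ could be on the line. They
would lie in the same open half-plane, and a point in the other half-plane
would complete a plane drawing of $K_{3,3}$.

Call a patch within $H_d$ \emph{proper} if neither part consists only of its
inner vertices. Patches within a proper patch are proper. If the outer triangle
of a proper patch lies in one part, then so does the whole patch, and none of
its inner vertices is in $S$.

\medskip\noindent\emph{Claim. A proper copy of $E(T_i)$ with $i=O(d)$ whose
base is not separated has $O(2^iM)$ vertices in $S$.}

Call a node \emph{cut} if its base is separated, and call a leaf
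\emph{exposed} if it or one of its ancestors is cut. Consider a node that is
not cut, with base $xy$. If $z_j$ is in the part of $x$ and $y$, then so is
everything inside the triangle $xyz_j$. Therefore at most one child is cut, and
the subtrees that come after a cut child contain no cut node.

For $i\le2p$, each level thus exposes at most a fraction $1/b$ of the leaves,
for a total of $2/d$. We show by induction that in general the fraction is at
most $\rho_i=2/d+i/d^2$. Let $i>2p$. Subtrees with an uncut root have a
fraction of at most $\rho_{i-1}$. If the cut child is in the last group, then
its subtree holds a fraction $1/d^2$ of all leaves, and
$\rho_{i-1}+1/d^2=\rho_i$. If it is in an earlier group, then the later groups
have $d$ times as many leaves as its subtree, and none of them is exposed.
Together with them it has a fraction of at most $1/d\le\rho_{i-1}$. This
completes the induction.

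With $N=2^iM$, the ladders at or below cut nodes have at most
$(d+3)\rho_iN=O(N)$ vertices. The other ladders have at most $4N$ vertices in
$S$. This proves the claim.

\medskip
Let $s_j$ be the largest number of inner vertices in $S$ of a proper copy of
$H_j$, or $0$ if there is no such copy. Consider the frame of such a copy. If
$x$ and $y$ are not separated, the claim applies. If they are, then some face
of the frame lies in one part, since otherwise Observation~\ref{obs}(2) would
give a perfect split of the frame that separates them. This face does not
contain $xy$, so one of the $m$ copies of $H_{j-1}$ contributes nothing. Hence,
for a constant $c$,
\[
s_j\le cMm^j+\max\{\,m\,s_{j-1},\ (m-1)s_{j-1}+cdMm^j\,\}.
\]
For $\sigma_j=s_j/(Mm^j)$ this gives
$\sigma_j\le c+\max\{\sigma_{j-1},cmd\}$. Since $\sigma_0=0$, we get
$s_j=O(dMm^j)$ for all $j\le d$.

If $H_d$ is proper, then $|S|\le s_d+3$. Otherwise take a copy of $H_j$ that is
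not proper, with $j$ minimal. It contains all boundary vertices, and its copies
of $H_{j-1}$ are proper, so $|S|\le ms_{j-1}+O(dMm^j)$. In both cases
$|S|=O(dMm^d)=O(n/d)$.
\end{proof}

\subsection{Cells and couples}

From now on $G$ is any triangulation, and $(A,B)$ is a fixed full split with
$\ell=\ell(G)$ edges between its parts. Fix an outer face. The \emph{inside} of
a cycle is the open side that does not contain this face.

\begin{definition}
A \emph{cell} is a 4-cycle $xuyv$ such that $x,y$ lie in one of $A,B$, the
vertices $u,v$ lie in the other, and $x,y$ are joined by a path in their part
that runs inside the cycle. We call $x,y$ the \emph{poles} and $u,v$ the
\emph{hubs} of the cell. A \emph{couple} is a pair of boundary vertices in the
same part of $(A,B)$ that have at least seven common neighbours.
\end{definition}

\begin{lemma}\label{lem:sparse}
A vertex set $S$ contains at most $12|S|$ couples.
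\end{lemma}
\begin{proof}
Orient $G$ with out-degrees at most three \cite{CE}. Every couple has a common
neighbour $z$ with edges directed to both of its members; assign the couple to
$z$. Each $z$ receives at most three couples, so those with $z\in S$ number at
most $3|S|$. Distribute the others into three groups, none of which uses any
$z$ twice. Each group is a simple planar graph on $S$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $W$ be a set of boundary vertices and let $U$ be as in
Theorem~\ref{thm:cover}. There is a collection $\mathcal Q$ of cells with the
following properties.
\begin{itemize}
\item[(a)] Their insides are disjoint and contain no vertex of $W\cup U$. Their
poles lie in $W-U$, and their hubs are couples in $U$.
\item[(b)] Each vertex is a pole of at most two cells of $\mathcal Q$. If it is
a pole of two, we call it \emph{regular}. The two cells then have the same
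hubs, and their other poles are distinct.
\item[(c)] All but $O(t(W))$ vertices of $W$ are regular.
\item[(d)] A couple $e\subseteq W$ that contains a regular vertex is the pair
of poles of a cell $Q(e)\in\mathcal Q$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $w\in W-U$ choose two neighbours $u,v\in U$, and regard the path $uwv$
as an edge. This gives a plane multigraph $\Gamma$ on $U$. Its edges fall into
at most $3|U|$ \emph{bundles} of parallel edges. Call a face of $\Gamma$
\emph{empty} if it is bounded by two edges of a bundle of size at least seven,
and contains neither an isolated vertex of $\Gamma$ nor the outer face of $G$.
Let $\mathcal Q$ consist of those boundaries of empty faces that are cells with
hubs in $U$. Then (a) and (b) hold.

For (c) we may assume that $\Gamma$ has an edge. By Euler's formula, the sum of
$(\text{length}-2)$ over its faces is less than $2|U|$. So the faces of length
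at least three have total length at most $6|U|$. Hence all but $O(|U|)$ edges
$uwv$ lie between two empty faces. These two faces, together with the edge,
fill the inside of a 4-cycle $D_w=uw'vw''$, and $w$ is the only vertex of
$W\cup U$ inside $D_w$.

First consider those $w$ for which $(A,B)$ separates $u$ and $v$. By
Observation~\ref{obs}(2) we can delete the insides of their cycles $D_w$ from
the split, one after the other. So every independent set of such vertices is
two-sided, and there are at most $4t(W)$ of them.

Now consider a bundle whose ends lie in the same part, say $u,v\in B$. At most
two of its vertices $w$ lie in $B$, since three would form a $K_{3,3}$-minor
with $u$, $v$ and $A$. Let $uwvw'$ bound an empty face, with $w,w'\in A$. As
the face is triangulated by $G$, either $w,w'$ are joined through it by a path
in $A$, or $u,v$ are joined through it by a path in $B$. The second alternative
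occurs for at most one such face of the bundle, because two such paths form a
cycle in $B$ with $w$ and $w'$ on different sides. So all but five empty faces
of the bundle give cells of $\mathcal Q$. This proves (c).

For (d), let $e=\{w,x\}$ with $w$ regular. If $x$ were strictly outside $D_w$,
then $w$ and $x$ would have at most four common neighbours. So $x$ is on $D_w$.
Being in the same part as $w$, it is $w'$ or $w''$.
\end{proof}

We keep the notation $D_w$ for regular vertices $w$. Note that $D_w$ is itself
a cell. It has no diagonal edge inside, since such an edge would cross either
the path $uwv$ or the path that joins the poles.

\subsection{Moving weight to the hubs}

A \emph{load} $\omega$ assigns a non-negative integer weight to every couple.
Its total weight is $|\omega|$. A load is \emph{safe} if, for every split, the
couples that this split separates have total weight at most $t$.

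To obtain a first load, apply Lemma~\ref{lem:cells} to the set of all boundary
vertices. By (b) we can choose a set $X_0$ of at least a third of the regular
vertices such that no cell of $\mathcal Q$ has both poles in $X_0$. The cells
$D_w$, $w\in X_0$, have disjoint insides, so $X_0$ is independent. Let
$\omega_0(e)$ be the number of these cells that have hubs $e$. If a split
separates the hubs of some of them, then deleting their insides shows that
their vertices $w$ form a two-sided set. Thus $\omega_0$ is safe, and
$|\omega_0|\ge\ell/6-O(t)$.

\begin{lemma}\label{lem:round}
Let $\omega$ be a safe load whose non-zero weights are at least $\tau$. Then
there is a safe load $\omega'$ whose non-zero weights are at least $2\tau$, and
for which $|\omega'|\ge|\omega|-O(t)$.
\end{lemma}
\begin{proof}
Let $F$ be the graph formed by the couples of non-zero weight, and let $W$ be
its vertex set. Let $X\subseteq W$ be two-sided, with a split that covers
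$V-X$. Add each vertex of $X$ to a random part. At least $|X|/2$ edges of $F$
meet $X$, and each of them is separated with probability $1/2$. Since $\omega$
is safe, it follows that $t(W)\le4t/\tau$.

Apply Lemma~\ref{lem:cells} to $W$. Regular vertices have degree at most two in
$F$. Divide the edges of $F$ that have a regular end into \emph{threads}, by
putting edges that share a regular vertex into the same thread. All cells
$Q(e)$ of a thread have the same hubs, which we call the hubs of the thread. A
thread is not a cycle of regular vertices, because its cells would then cover
the sphere, including the outer face. So it is a path whose interior vertices
are regular, where the two ends may be the same irregular vertex. Call the
thread \emph{open} if it has a regular end, and \emph{closed} otherwise. An
irregular vertex lies on at most two threads, so there are $O(t/\tau)$ closed
threads.

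Call a couple \emph{light} if its weight is non-zero and less than $2\tau$. We
obtain $\omega'$ in three steps.
\begin{enumerate}
\item From each closed thread that has a light couple, delete one such couple.
What remains of the thread is at most two open threads.
\item For each couple $e$ of an open thread, move its weight to the hubs of
$Q(e)$.
\item Delete all couples that are now light.
\end{enumerate}
The couples deleted in Step~3 consist of vertices of $U$ and irregular vertices
of $W$, so by Lemma~\ref{lem:sparse} there are $O(t/\tau)$ of them. Altogether
we lose a weight of $O(t/\tau)\cdot2\tau=O(t)$.

To see that $\omega'$ is safe, take any split. We may assume that it is full.
Consider the open threads whose hubs it separates. For each regular vertex $w$
of these threads, delete the inside of $D_w$ from the split. This affects no
other vertex of $W\cup U$. Each such $w$ is adjacent to both hubs, so we may
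return it to whichever part we like. An open thread has at most one irregular
vertex, and it is an end. Hence we can make the parts alternate along each of
these threads. If the old split separated a couple of $\omega'$, then the new
split separates all couples of $\omega$ that contributed to its weight. So the
old split separated an $\omega'$-weight of at most $t$.
\end{proof}

Starting from $\omega_0$, the lemma gives safe loads $\omega_1,\omega_2,\dots$
such that the non-zero weights of $\omega_r$ are at least $2^r$, and
\begin{equation}\label{eq:loss}
\ell/6\le|\omega_r|+O((r+1)t).
\end{equation}

\subsection{Trees of cells}

Inequality~\eqref{eq:loss} suffices for the bound in terms of $\log\ell$. For
the bound in terms of $\Delta$ we record where the weight of a couple came
from.

\begin{definition}
A \emph{cell tree} is a rooted tree whose nodes are cells. The children of a
node $Q$ have disjoint insides, contained in the inside of $Q$, and their hubs
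are the poles of $Q$. No leaf has a diagonal edge inside. Let $N(Q)$ be the
number of leaves in the subtree of $Q$.
\end{definition}

\begin{lemma}\label{lem:forest}
For every $r$ there is a collection of cell trees whose roots have disjoint
insides and have couples as hubs, such that $\omega_r(e)$ is the sum of $N(Q)$
over the roots $Q$ with hubs $e$.
\end{lemma}
\begin{proof}
For $r=0$ take the cells $D_w$, $w\in X_0$. Now follow the proof of
Lemma~\ref{lem:round}. When a couple is deleted, delete its trees. When the
weight of $e$ is moved, make $Q(e)$ the parent of all old roots with hubs $e$.
The cells $Q(e)$ have disjoint insides. So it suffices to show that $Q(e)$
contains the old roots with hubs $e$, and that its inside is disjoint from the
insides of all other old roots.

Let $Q(e)=xuyv$, where $e=\{x,y\}$ and $x$ is regular, and let $D_x=uyvx'$. A
common neighbour of $x$ and $y$ is on or inside $Q(e)$, or it is $x'$. Since
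$x'$ is in the same part as $x$, it is not a pole of a cell with hubs $e$. So
every such cell is drawn in the closed disc of $Q(e)$.

Let $P$ be an old root whose hubs are not $e$. Its hubs lie in $W$, so they are
not inside $Q(e)$. The inside of $P$ does not contain that of $Q(e)$, because
$Q(e)$ contains another old root. So if the two insides meet, then an edge of
$P$ runs inside $Q(e)$. This edge joins $A$ to $B$ and hence is not a diagonal
of $Q(e)$. Therefore a pole $z$ of $P$ is inside $Q(e)$. Both hubs of $P$ are
then on $Q(e)$, and they must be $u$ and $v$. But the path $uzv$ leaves only
$u,z,v,x'$ as possible common neighbours of $x$ and $y$, although $e$ is a
couple.
\end{proof}

Let $\Delta\ge2^{24}$ be an upper bound on the degrees of $G$, and put
\[
\lambda=\frac{\ln\Delta}{8\Delta},\qquad
\varepsilon=\frac{\log\Delta}{\sqrt\Delta},\qquad
\varphi(N)=\min\Bigl\{1,\frac{\log N}{\sqrt\Delta}\Bigr\}.
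\]
Then $(1-\lambda)^\Delta\ge e^{-2\lambda\Delta}=\Delta^{-1/4}\ge2\varepsilon$.
At most $\Delta$ cells with disjoint insides can share a hub.

We say that a split \emph{yields} $g$ in a node $Q$ if, by changing it only
inside $Q$, we can obtain a split with the following property. At least $g$
vertices, inside distinct leaves of the subtree of $Q$, belong to neither part
and have neighbours in both. Such vertices are independent. Changes inside
cells with disjoint insides do not interfere with each other.

\begin{lemma}\label{lem:yield}
Let $Q$ be a node of a cell tree and let $N=N(Q)$.
\begin{itemize}
\item[(a)] A split that contains all four vertices of $Q$ and separates its
poles yields $N$ in $Q$.
\item[(b)] A split that agrees with $(A,B)$ on and inside $Q$ yields
$\lambda N\varphi(N)$ in $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=xuyv$, and let $P$ be the path between the poles $x,y$ from the
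definition of a cell. This path does not enter a child of $Q$. For it could
enter and leave only at $x$ and $y$, and so it would cross the path between the
poles of the child. Hence the children form two sequences, one ordered from $u$
towards $P$ and one from $v$ towards $P$. Each child has a \emph{near} pole and
a \emph{far} pole, the latter being closer to $P$. Every far pole is inside
$Q$. We prove both statements by induction.

(a) Delete the inside of $Q$ from the split, using Observation~\ref{obs}(2).
Suppose that $Q$ is a leaf. Some edge of $Q$ joins the two parts. As $Q$ has no
diagonal, the face of $G$ inside $Q$ at this edge has its third vertex inside
$Q$, and this vertex is as required. If $Q$ is not a leaf, go through each
sequence in order. Put the near pole of the current child into either part,
unless it is already in one, and put its far pole into the other part. This
gives a split, because these vertices are adjacent to both $x$ and $y$. Now
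apply (a) to all children.

(b) For a leaf we have $\varphi(N)=0$. Otherwise let $Q_1,\dots,Q_k$ be a
sequence that holds at least half of the leaves. Put $N_j=N(Q_j)$ and
$S_j=N_j+\dots+N_k$, with $S_{k+1}=0$. There is an index $j$ with
\begin{equation}\label{eq:gain}
N_j\ge\lambda(S_j+\varepsilon N).
\end{equation}
For otherwise $S_{j+1}+\varepsilon N>(1-\lambda)(S_j+\varepsilon N)$ for all
$j$, and then $\varepsilon N>(1-\lambda)^\Delta N/2\ge\varepsilon N$.

Let $z$ and $z'$ be the near and the far pole of $Q_j$. The cycle formed by $P$
and $xzy$ meets the two parts in $P$ and in $\{z\}$. Delete its inside from the
split, and then add $z'$ to the part of $x$ and $y$. Now (a) applies to $Q_j$,
and (b) applies to every child other than $Q_j,\dots,Q_k$. By \eqref{eq:gain}
and $\varphi\le1$, the split yields at least
\[
\lambda\varepsilon N+\lambda\sum_{Q'}N(Q')\,\varphi(N(Q')),
\]
where the sum is over \emph{all} children $Q'$ of $Q$. This is at least
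$\lambda N\varphi(N)$. Indeed, a distribution on at most $\Delta$ points has
entropy at most $\log\Delta$, and so
\[
\sum_{Q'}N(Q')\bigl(\varphi(N)-\varphi(N(Q'))\bigr)
\le\frac1{\sqrt\Delta}\sum_{Q'}N(Q')\log\frac{N}{N(Q')}\le\varepsilon N.
\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

\begin{theorem}\label{thm:main}
Every triangulation $G$ with maximum degree $\Delta$ and $\ell=\ell(G)$ has a
collinear set of size
\[
\Omega\Bigl(\frac{\ell}{\min\{\log\ell,\ \Delta/\log\Delta\}}\Bigr).
\]
Conversely, for all $L\ge4$ and $D\ge3$ there is a triangulation $G$ with a
Hamiltonian dual, $\ell(G)\le L$ and maximum degree at most $D$, for which
$\ell(G)/\col(G)=\Omega(\min\{\log L,\ D/\log D\})$.
\end{theorem}
\begin{proof}
Recall that $t\le\col(G)\le\ell$. A couple $\{x,y\}$ is separated by the split
$(\{x\},\{y\})$, so no weight of a safe load exceeds $t$. Hence $\omega_r=0$
for $r=\lfloor\log t\rfloor+1$, and \eqref{eq:loss} gives $\ell=O(t\log\ell)$.

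For the second term, raise $\Delta$ to $2^{24}$ if it is smaller, and let
$r=\lceil\sqrt\Delta+\log(2\Delta)\rceil$. Take the cell trees of
Lemma~\ref{lem:forest} for $\omega_r$. A couple of non-zero weight has weight
at least $2\Delta\cdot2^{\sqrt\Delta}$ and is the pair of hubs of at most
$\Delta$ roots. So at least half of $|\omega_r|$ comes from roots $Q$ with
$N(Q)\ge2^{\sqrt\Delta}$, that is, with $\varphi(N(Q))=1$. Applying
Lemma~\ref{lem:yield}(b) to all these roots gives $t\ge\lambda|\omega_r|/2$. By
\eqref{eq:loss},
\[
\ell=O(t/\lambda+rt)=O(t\Delta/\log\Delta).
\]

For the converse, apply Theorem~\ref{thm:example}, where $\ell(G)=2n-4$. Let
$d$ be the largest power of two that is at most $c\min\{\log L,\ D/\log D\}$,
for a sufficiently small constant $c>0$. If this does not allow $d\ge2$, then
the minimum is bounded and $K_4$ will do.
\end{proof}

\section{Conclusion}

A longest dual cycle does not determine the largest collinear set of a
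triangulation up to a constant factor. This refutes the conjecture of
Dujmovi\'c and Morin and answers the question of Da Lozzo et al.\ in the
negative. It does determine it up to a factor of order
$\min\{\log\ell,\ \Delta/\log\Delta\}$, and this order is best possible.

We have not tried to optimize the constants, which are large. The examples of
Theorem~\ref{thm:example} have many separating triangles, and we do not know
whether Conjecture~\ref{conj} holds for 4-connected triangulations.

\end{document}
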